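\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Spiral inflation from a renormalizable potential\\[2mm]
in the radiative seesaw model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
{\Large\bf Abstract}\\
A complex singlet scalar added to the radiative seesaw model can induce the coupling responsible for neutrino masses. It can also drive inflation at sub-Planckian values by rolling along a spiral valley. In that model the valley has so far been postulated, and the $\eta$ problem has been left open. We derive the valley from a renormalizable potential with canonical kinetic terms and minimal coupling to gravity, using a clockwork chain of singlets and a softly broken $B-L$ symmetry. The valley and the slow-roll observables are obtained in closed form. Our examples give $n_s=0.966$--$0.973$ and $r=0.006$--$0.018$, in agreement with present data, while no field exceeds $0.02M_{\rm pl}$. If the soft terms are the only source of $B-L$ violation, the $\eta$ problem is absent. The coupling that makes the singlet rotate also generates the neutrino masses and gives the inflaton a calculable decay width.

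\section{Introduction}
Neutrino masses, dark matter (DM) and the baryon asymmetry all call for physics beyond the standard model (SM). The radiative seesaw model \cite{ma} addresses them with an inert doublet $\eta$ and singlet fermions $N_i$, which are odd under an exact $Z_2$. Neutrino masses arise at one loop and are proportional to a quartic coupling $\lambda_5$. The lightest odd particle is the DM, and leptogenesis can operate at the TeV scale \cite{ks}.

Budhi, Kashiwase and Suematsu \cite{bks} connected this model to inflation. They generated $\lambda_5$ by the exchange of a $Z_2$ odd complex singlet $S$ and let $S$ be the inflaton. Following McDonald \cite{mac} (see also \cite{dante}), they assumed a potential containing $S^2\exp(i|S|^2/\Lambda^2)$. Its valley is a spiral, so a path long enough for observable tensor modes \cite{lyth} fits inside a sub-Planckian disk. They left the origin of this potential and the $\eta$ problem unsolved.

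The combined Planck, ACT, SPT and BICEP/Keck data now give \cite{data}
\begin{equation}
\begin{array}{lll}
n_s=0.9682\pm0.0032, & r<0.034 & \mbox{(CMB)},\\
n_s=0.9728\pm0.0029, & r<0.035 & \mbox{(CMB and DESI)}.
\end{array}
\label{data}
\end{equation}
This excludes the values $r=0.11$--$0.15$ found in \cite{bks}. Other parameters of the same potential give acceptable values \cite{bks2}, but both problems remain. A spiral can be obtained from a confining gauge sector with a nonrenormalizable coupling, in which case the predictions are those of monomial inflation \cite{mac2}. Other realizations of inflation in the radiative seesaw model give up the spiral and use a non-minimal coupling to gravity \cite{nonmin}.

In this paper we construct a renormalizable model in which the spiral of $S$ is derived, its flatness is protected by a symmetry, and the predictions satisfy eq.~(\ref{data}) with an observable $r$. To our knowledge, no earlier radiative seesaw model has these properties together.

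We use three known ideas. A clockwork chain gives a Goldstone boson a long period \cite{cw}. The adjustment of a heavy field flattens a potential \cite{stewart,dong}. Collective symmetry breaking controls radiative corrections \cite{little}. The closest combination is in section 2.2 of \cite{kr}, where a linearized clockwork supplies the small coupling of the model of \cite{stewart} and an inverse-square plateau results. There the completion by sub-Planckian fields and the terms that end inflation are not specified. A recent flattened axion model also leaves its trans-Planckian period to a UV completion \cite{dil}. What we add is the complete potential, its solution down to the $Z_2$ symmetric vacuum, the control of corrections, and the link to neutrino masses and reheating.

Section 2 defines the model and derives $\lambda_5$. Section 3 treats the valley, the CMB observables, the $\eta$ problem and reheating. Section 4 gives a summary and lists the remaining assumptions.

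\section{A renormalizable extension}
At low energies we want the radiative seesaw model \cite{ma}, whose relevant terms are
\begin{equation}
-{\cal L}\supset -h_{\alpha i}\bar N_i\eta^\dagger\ell_\alpha
+\frac{M_i}{2}\bar N_iN_i^c+\frac{\lambda_5}{2}(\eta^\dagger\phi)^2+{\rm h.c.},
\end{equation}
where $\phi$ is the Higgs doublet. As in \cite{bks}, $\lambda_5$ is absent at high energies and $S$ couples to the doublets through
\begin{equation}
-{\cal L}\supset-\mu S\eta^\dagger\phi+{\rm h.c.}
\label{mu}
\end{equation}
We take $\mu$ real and write $s=|S|^2$.

A renormalizable potential for $S$ alone cannot have a spiral valley of many turns. On a ray from the origin, a $Z_2$ even polynomial of degree $d$ is a polynomial of degree $d/2$ in $s$. If it has $w$ isolated minima at $s>0$, its derivative has at least $2w-1$ zeros, so $d\ge4w$. A quartic potential therefore has at most one minimum on each ray, and further fields are needed.

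We introduce $Z_2$ even complex singlets $X_1,\dots,X_L$ and $Y$. All kinetic terms are canonical. The singlet potential is $V=V_X+V_S$, with
\begin{eqnarray}
V_X&=&\lambda_X\sum_{j=1}^L(|X_j|^2-f^2)^2\nonumber\\
&&+\lambda_c\sum_{j=1}^{L-1}\left[\frac32|X_j|^4+\frac12|X_{j+1}|^4
-\left(X_{j+1}^\dagger X_j^3+{\rm h.c.}\right)\right],
\label{vx}\\
V_S&=&U(s)+g_S\left({\rm Im}\,X_L^\dagger S\right)^2
+g_Y\left({\rm Im}\,X_1^\dagger Y\right)^2
+\left|M_YY-\sqrt\lambda\,z(s)\right|^2.
\label{vs}
\end{eqnarray}
Here $U(s)=m^2s+\lambda_Ss^2$, and $z(s)$ is a linear function of $s$. All couplings are positive, except that $\lambda_S$ may vanish. Every term has degree at most four.

The bracket in eq.~(\ref{vx}) is non-negative because $4|X_j|^3|X_{j+1}|\le3|X_j|^4+|X_{j+1}|^4$. Hence $V_X\ge0$, and it vanishes exactly on the clockwork circle \cite{cw}
\begin{equation}
X_j=f\,e^{i3^{j-1}\alpha}.
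\label{circle}
\end{equation}
The last field rotates $Q\equiv3^{L-1}$ times faster than the first.

Besides the dark $Z_2$, the model has an exact parity $X_j\to-X_j$ (for all $j$ at once) and two approximate symmetries.
\begin{itemize}
\item A global $U(1)$ gives charge $3^{j-1}$ to $X_j$, charge $1$ to $Y$, and charge $Q$ to $S$ and $\eta$. The $N_i$ and $\phi$ are neutral. On the SM fermions it acts as $-Q(B-L)$, so it has no gauge anomaly, and it forbids a bare $\lambda_5$. It is broken only by the soft terms $-\kappa Y^\dagger z+{\rm h.c.}$, where $\kappa=\sqrt\lambda M_Y$.
\item A second symmetry $U(1)'$ acts in the same way but leaves $Y$ fixed. It is broken only by $g_Y$.
\end{itemize}
Either symmetry shifts $\alpha$. The circle (\ref{circle}) is therefore lifted only if both $\kappa$ and $g_Y$ are nonzero.

Our main choice for $z$ is the CP invariant one,
\begin{equation}
z(s)=s_0-s,\qquad s_0>0 .
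\label{z}
\end{equation}
Since $V$ is a sum of non-negative terms, its global minimum is $V=0$. It lies at $S=0$, $Y=\sqrt\lambda s_0/M_Y$ and $\sin\alpha=0$. The dark $Z_2$ is thus unbroken in the vacuum.

To find $\lambda_5$ we write $S=e^{iQ\alpha}(\varphi_1+i\varphi_2)/\sqrt2$. The vacuum masses of $\varphi_{1,2}$ are
\begin{equation}
\bar m_1^2=m^2,\qquad \bar m_2^2=m^2+g_Sf^2 .
\end{equation}
With ${\cal O}=e^{iQ\alpha}\eta^\dagger\phi$, integrating them out of eq.~(\ref{mu}) gives the potential
\[
-\frac{\mu^2}{4\bar m_1^2}({\cal O}+{\cal O}^\dagger)^2
+\frac{\mu^2}{4\bar m_2^2}({\cal O}-{\cal O}^\dagger)^2 .
\]
Apart from a shift of the coefficient of $|\eta^\dagger\phi|^2$, this is
\begin{equation}
\frac{\lambda_5}{2}\,e^{2iQ\alpha}(\eta^\dagger\phi)^2+{\rm h.c.},\qquad
\lambda_5=-\frac{\mu^2g_Sf^2}{2m^2(m^2+g_Sf^2)} .
\label{l5}
\end{equation}
The low energy theory is that of \cite{ma}, so its known results on neutrino masses and DM apply. The mass splitting of $S$, a free input in \cite{bks}, now comes from $g_S$. We show next that the same coupling produces the spiral.

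\section{Inflation along the spiral of $S$}
\subsection{The valley and the CMB observables}
We set the reduced Planck mass $M_{\rm pl}$ to one. For now the chain is held on the circle (\ref{circle}) and the doublets are set to zero.\footnote{Portal terms $\kappa_2s|\phi|^2+\kappa_3s|\eta|^2$ with positive coefficients hold the doublets at zero while $\kappa_2\kappa_3s>\mu^2$. For $|\lambda_5|=10^{-4}$ in case A below, $\kappa_{2,3}\gtrsim10^{-3}$ suffices when the CMB scales exit the horizon. We assume that the quartic potential of the doublets is stable.} The deformation of the chain is estimated in section 3.2.

At fixed $s$, the $g_S$ term is minimized by
\begin{equation}
S=\pm\sqrt s\,e^{iQ\alpha}.
\label{lock}
\end{equation}
Writing $Y=e^{i\alpha}(y_1+iy_2)$ and $e^{-i\alpha}z=z_\parallel+iz_\perp$, we have
\begin{equation}
V=U(s)+(M_Yy_1-\sqrt\lambda z_\parallel)^2+(M_Yy_2-\sqrt\lambda z_\perp)^2+M_g^2y_2^2,
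\label{quad}
\end{equation}
where $M_g^2=g_Yf^2$. Minimization over $y_{1,2}$ leaves
\begin{equation}
V=U(s)+K\left[{\rm Im}\left(e^{-i\alpha}z(s)\right)\right]^2,\qquad
K=\frac{\lambda M_g^2}{M_Y^2+M_g^2}.
\label{red}
\end{equation}
The second term ties $s$ to $\alpha$, while eq.~(\ref{lock}) makes the phase $\theta=Q\alpha$ of $S$ rotate rapidly. The valley of $S$ is therefore a spiral.

The spiral postulated in \cite{mac,bks} is a special case. Take $z\propto1-is/(2Q\Lambda^2)$ and let the second term of eq.~(\ref{red}) be stiff. Then $\alpha=\arg z$, which means
\begin{equation}
\frac{s}{\Lambda^2}+2\theta=O\!\left(\frac{s^3}{Q^2\Lambda^6}\right).
\end{equation}
Up to a constant phase, this is the valley of $S^2\exp(i|S|^2/\Lambda^2)+{\rm h.c.}$ For $f^2\ll s$ the line element along it, $2s\,d\theta^2$, is also the same. The exponential phase arises as the $Q$-th power of a slowly varying one.

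We now return to eq.~(\ref{z}), which gives a plateau. Define
\begin{equation}
u=\sin^2\alpha,\qquad \sigma=s_0-s,\qquad
u_c=\frac{m^2}{2Ks_0},\qquad u_1=\frac{\lambda_S}{K}.
\end{equation}
Equation (\ref{red}) becomes $V=U(s_0-\sigma)+Ku\sigma^2$. This is convex in $s$, so each $\alpha$ has a single minimum and there are no competing valleys. For $u\le u_c$ the minimum is at $s=0$. For $u\ge u_c$ it is at
\begin{equation}
\frac{\sigma}{s_0}=\frac{u_c+u_1}{u+u_1}.
\label{sigma}
\end{equation}
The potential along the valley is
\begin{equation}
{\cal V}(u)=\left\{\begin{array}{ll}
V_0\left(1-\dfrac{A}{u+u_1}\right), & u\ge u_c,\\[3mm]
Ks_0^2\,u, & u\le u_c,
\end{array}\right.
\label{valley}
\end{equation}
where
\begin{equation}
V_0=U(s_0)=Ks_0^2(2u_c+u_1),\qquad A=\frac{(u_c+u_1)^2}{2u_c+u_1}.
\end{equation}
Both ${\cal V}$ and its slope are continuous at $u_c$. As $u$ decreases, $S$ spirals inward and reaches the origin, where the dark $Z_2$ is restored.

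The kinetic term along the valley is $\frac12G\dot\alpha^2$, with
\begin{equation}
G=F_0^2+2Q^2s,\qquad F_0^2=2f^2\sum_{j=1}^L9^{j-1}\simeq\frac94Q^2f^2 .
\end{equation}
We have dropped the motion of $Y$ and $|S|$. Its relative contribution is $O(Q^{-2})$, except in a very narrow interval at $u_c$. It is convenient to introduce
\begin{eqnarray}
&&F^2=F_0^2+2Q^2s_0,\qquad p=2Q^2s_0/F^2,\nonumber\\
&&u_a=A-u_1,\qquad u_b=p(u_c+u_1)-u_1 .
\end{eqnarray}
For $u\ge u_c$ we then have ${\cal V}=V_0(u-u_a)/(u+u_1)$ and $G=F^2(u-u_b)/(u+u_1)$.

Using $(du/d\alpha)^2=4u(1-u)$, the slow-roll parameter $\varepsilon=(\partial_\alpha\ln{\cal V})^2/2G$ and the e-foldings $dN=G\,d\alpha/\partial_\alpha\ln{\cal V}$ are given by
\begin{equation}
\varepsilon=\frac{2A^2u(1-u)}{F^2(u+u_1)(u-u_a)^2(u-u_b)},\qquad
\frac{dN}{du}=\frac{F^2(u-u_a)(u-u_b)}{4Au(1-u)} .
\label{eps}
\end{equation}
For $u\le u_c$ they are $\varepsilon=2(1-u)/(F_0^2u)$ and $dN/du=F_0^2/[4(1-u)]$. The parameter $\varepsilon$ grows as $u$ decreases. It reaches one at $u_e=2/(F_0^2+2)$, provided that $u_e<u_c$, which holds in our examples. Integration by partial fractions gives
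\begin{eqnarray}
N(u)&=&\frac{F^2}{4A}\left[(1-u_a)(1-u_b)\ln\frac{1-u_c}{1-u}
+u_au_b\ln\frac{u}{u_c}-(u-u_c)\right]\nonumber\\
&&+\frac{F_0^2}{4}\ln\frac{1-u_e}{1-u_c}.
\label{N}
\end{eqnarray}
The scalar amplitude is $A_s={\cal V}/(24\pi^2\varepsilon)$, and $1-n_s=d\ln({\cal V}/\varepsilon)/dN$. Therefore $r=16\varepsilon$ and
\begin{equation}
1-n_s=\frac{4Au(1-u)}{F^2(u-u_a)(u-u_b)}
\left[\frac{3}{u-u_a}+\frac{1}{u-u_b}-\frac1u+\frac{1}{1-u}\right].
\label{ns}
\end{equation}

The result is simplest for $u_1=0$ and $u_c\ll u$, where
\begin{equation}
(1-n_s)N=\frac{(3-2u)\left[-\ln(1-u)-u\right]}{u^2}
=\frac32+\frac{u^2}{12}+\frac{u^3}{10}+\cdots .
\end{equation}
The leading term is the familiar one for an inverse-square plateau \cite{stewart,poly}. The term linear in $u$ cancels, so $n_s\simeq1-3/(2N)$ holds even when horizon exit occurs at $u\simeq1/2$. The plateau thus need not be much shorter than the period of the chain.

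For explicit examples we take $s_0=f^2$, so that $p=8/17$ and $F^2=17Q^2f^2/4$. We also fix
\begin{equation}
M_Y^2=M_g^2=4\lambda s_0,\qquad g_S=g_Y,\qquad \lambda_X=\lambda_c=2\lambda .
\label{ref}
\end{equation}
This implies $\lambda=2K$ and $g_Y=8K$. The value $A_s=2.1\times10^{-9}$ \cite{planck} then determines $K$ and $m$. Table 1 follows by substitution into eqs.~(\ref{valley})--(\ref{ns}).

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{c|cccc|cccc|cc}\hline
&$L$&$F^2$&$u_c$&$u_1$&$u_\ast$&$N_\ast$&$n_s$&$r$&$K$&$m$ (GeV)\\ \hline\hline
A&6&100&0.10&0&0.440&47.4&0.9686&0.0075&0.0083&$2.0\times10^{15}$\\
&&&&&0.450&50.6&0.9706&0.0068&0.0075&$1.9\times10^{15}$\\
&&&&&0.465&55.6&0.9732&0.0059&0.0065&$1.8\times10^{15}$\\ \hline
B&6&100&0.04&0.10&0.510&50.2&0.9684&0.0114&0.0151&$1.7\times10^{15}$\\
&&&&&0.530&55.4&0.9713&0.0098&0.0129&$1.6\times10^{15}$\\ \hline
C&7&400&0.20&0&0.395&50.5&0.9660&0.0185&0.0613&$5.1\times10^{15}$\\
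&&&&&0.408&55.5&0.9696&0.0159&0.0522&$4.7\times10^{15}$\\ \hline
\end{tabular}
\end{center}
\caption{Predictions at leading order in slow roll. The asterisk denotes horizon exit of $k_\ast=0.05~{\rm Mpc}^{-1}$. The common scale is $f=0.0200M_{\rm pl}$ in cases A and B, and $f=0.0133M_{\rm pl}$ in case C. The Hubble parameter is $(1.9$--$3.4)\times10^{13}$ GeV.}
\end{table}

Every row satisfies the bound on $r$ and lies within $1\sigma$ of at least one value of $n_s$ in eq.~(\ref{data}). The second row lies within $0.8\sigma$ of both. All rows can be tested by experiments that reach $\sigma(r)\simeq10^{-3}$ \cite{data}.

The fields obey $|X_j|=f$, $|S|\le f$ and $|Y|\le f/2$. The Euclidean norm of all the canonical real fields together is below $0.08M_{\rm pl}$. The path is nevertheless longer than $F_0(\alpha_\ast-\alpha_e)>3.8M_{\rm pl}$. In the second row, $S$ makes 16 turns after horizon exit. No special starting point on the circle is required, since about half of it has $u>u_\ast$.

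\subsection{Stability and the $\eta$ problem}
We first check the single field description. The phase modes of the chain have squared masses $\lambda_cf^2$ times the eigenvalues of the tridiagonal matrix with entries $(-3,10,-3)$. These squared masses are at least $4\lambda_cf^2$. The radial modes have at least $4\lambda_Xf^2$, and the phase of $S$ has $g_Sf^2$.

The remaining modes are $|S|$, $y_1$ and $y_2$. Since $\partial V/\partial s=0$ on the plateau, eq.~(\ref{quad}) gives their mass matrix
\begin{equation}
{\cal M}^2=\left(\begin{array}{ccc}
B+B'&\sqrt BM_Y\cos\alpha&-\sqrt BM_Y\sin\alpha\\
\sqrt BM_Y\cos\alpha&M_Y^2&0\\
-\sqrt BM_Y\sin\alpha&0&M_Y^2+M_g^2
\end{array}\right),
\end{equation}
where $B=4\lambda s$ and $B'=4\lambda_Ss$. The determinant $P(t)=\det(t+{\cal M}^2)$ is
\begin{equation}
P(t)=(t+M_Y^2+M_g^2)\left[t(t+B+M_Y^2)+B'(t+M_Y^2)\right]+BM_Y^2M_g^2\,u .
\label{P}
\end{equation}
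A positive $B'$ can only raise the eigenvalues, so we may set it to zero for a lower bound. The sum of the inverse eigenvalues is $P'(0)/P(0)$. The smallest eigenvalue therefore satisfies
\begin{equation}
m_{\rm min}^2\ge\frac{4Ksu\,M_Y^2}{M_Y^2+B}\ge2Ksu,
\end{equation}
where the last step uses eq.~(\ref{ref}). At horizon exit this exceeds $2\times10^4H^2$ in every row of Table 1, and the other modes are heavier.

The force $\partial_\alpha{\cal V}$ acts on the phase of $X_1$ and deforms the chain. Let $\psi_j=\arg X_{j+1}-3\arg X_j$. At fixed $X_L$, the energy of the deformation is
\[
\lambda_cf^4\sum_j\psi_j^2-\partial_\alpha{\cal V}\sum_j3^{-j}\psi_j .
\]
Its minimum is $-(\partial_\alpha{\cal V})^2/(32\lambda_cf^4)$. The relative change of the slope is thus $|\partial_\alpha^2{\cal V}|/(16\lambda_cf^4)$. At horizon exit this is below $0.5\%$ in cases A and B, and below $2\%$ in case C. The relative shift of $|X_1|^2$ is about $Ku\sigma^2/(4\lambda_Xf^4)$, which is below $1\%$.

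No field rotates faster than $Q|\dot\alpha|$, so the turning rate obeys $\Omega^2\lesssim2\varepsilon H^2Q^2/G\lesssim4H^2$. The sound speed, given by $c_s^{-2}-1\simeq4\Omega^2/m_{\rm heavy}^2$ \cite{cs}, equals one to about $10^{-3}$. The radial mode of $S$ becomes light only briefly, at $u=u_c$. This happens about 40 or more e-foldings after horizon exit, when the entropy perturbations on CMB scales have long decayed.

We next consider loops. The one-loop potential of the three modes above is $V_1=(32\pi^2)^{-1}\int dt\,t\ln P(t)$. At fixed $s$, the angle enters only through the last term of eq.~(\ref{P}). Its dependence on $\alpha$ is therefore finite:
\begin{equation}
0<\frac{\partial V_1}{\partial u}=\frac{BM_Y^2M_g^2}{32\pi^2}\int_0^\infty\frac{t\,dt}{P(t)}
\le\frac{BM_Y^2M_g^2}{32\pi^2\sqrt{(M_Y^2+B)(M_Y^2+M_g^2)}} .
\end{equation}
We used $P\ge t(t+a)(t+b)$, with $a=M_Y^2+B$ and $b=M_Y^2+M_g^2$, together with $\ln(a/b)/(a-b)\le1/\sqrt{ab}$. With eq.~(\ref{ref}) and $s\le s_0$, the right side is at most $K^2s_0^2/\pi^2$. The tree-level slope is $d{\cal V}/du=K\sigma^2$, so
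\begin{equation}
\frac{\partial V_1/\partial u}{d{\cal V}/du}\le\frac{K}{\pi^2}\left(\frac{s_0}{\sigma}\right)^2\lesssim0.03
\end{equation}
at horizon exit.

The other one-loop terms, including the mixing with $X_1$, depend on $\alpha$ through the backgrounds $s$ and $Y$. They renormalize the parameters of $V$. They also induce couplings that we have omitted, such as $|Y|^2s$, and we take these at their loop-induced size. By power counting, their residual effect on the slope is of order $(g_Y/16\pi^2)(s_0/\sigma)\lesssim1\%$. We estimate that all these effects change $n_s$ by about $10^{-3}$, which is comparable to second order slow-roll terms.

Finally we consider Planck suppressed operators. Our assumption is that $\kappa$ and $g_Y$ remain the only sources of $U(1)$ and $U(1)'$ violation. The dimensionless coefficients may otherwise be of order one.

An operator invariant under $U(1)$ has no explicit dependence on $\alpha$. It affects the slope only through $s$ and $Y$. The most sensitive function is $U$, because it is the smallest term in $V_S$. For an arbitrary $U$ the valley obeys
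\[
2Ku\sigma=U'(s),\qquad d{\cal V}/du=K\sigma^2 .
\]
A small change $\delta U$ gives $\delta\sigma/\sigma=\delta U'/(U'+\sigma U'')$. Since our $U$ is increasing and convex,
\begin{equation}
\left|\frac{\delta(d{\cal V}/du)}{d{\cal V}/du}\right|\le2\,\frac{|\delta U'|}{U'} .
\label{robust}
\end{equation}
This bound contains no enhancement by $Q$ or by $M_{\rm pl}/f$.

The term that usually causes the $\eta$ problem is a Hubble induced mass, $\delta U=cH^2s$. By eq.~(\ref{robust}), it changes the slope by at most $2|c|H^2/m^2\lesssim5\times10^{-4}|c|$. In \cite{bks} the mass of $S$ had to be much smaller than $H$. Here it is roughly $100H$. The corresponding terms for $X_j$ and $Y$, and corrections to the kinetic terms, only shift the parameters by relative amounts of order $f^2/M_{\rm pl}^2$.

The largest effect of dimension six comes from $\delta U=cs^3$. To second order in $\sigma$, it redefines $V_0$ and $m^2$ and shifts $u_1$ by $3cs_0/K$. In case C this shift is only $0.01c$, so coefficients of order one are harmless. In cases A and B it is $0.16c$ and $0.08c$, and those rows apply as they stand for $|c|\lesssim0.1$. A larger $c$ does not destroy the plateau. Cases A and B differ by $0.1$ in $u_1$, and their values of $n_s$ differ by about $0.002$.

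It remains to examine operators that depend explicitly on $\alpha$. The two parities force their $U(1)'$ charge to be an even number $2k\neq0$. Such an operator contains $|k|$ powers of $g_Y$, at least $2|k|$ powers of $Y$ or $\kappa$, and at least two of the fields $X_j$ and $S$. Its size is at most of order
\begin{equation}
M_{\rm pl}^2f^2\left(\frac{g_Yy^2}{M_{\rm pl}^2}\right)^{|k|},\qquad y=\max(|Y|,\kappa).
\label{spurion}
\end{equation}
The leading terms have $|k|=1$ and are renormalizable. They are terms equivalent to a shift of $g_Y$, and the soft terms $g_Y\kappa YX_1^{\dagger2}$ and $g_Y\kappa^2X_1^{\dagger2}$. The soft terms need no one-loop counterterm, because a $g_Y$ vertex and a $\kappa$ vertex cannot share two lines. It is therefore natural to omit them.

All other operators are suppressed by at least one more factor of $f^2/M_{\rm pl}^2$. Differentiation brings down a factor $2k$, but each unit of $|k|$ costs $g_Yy^2/M_{\rm pl}^2<10^{-4}$. In particular, the rapidly oscillating operators $S^2$ and $X_L^2$ have $k=Q\ge243$ and are negligible.

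The $\eta$ problem is thus absent in the usual sense of technical naturalness. The plateau does require $U(s_0)$ to be small compared with $\lambda s_0^2$. The relevant ratios are $m^2/(2\lambda s_0)=u_c/2$ and $\lambda_S/\lambda=u_1/2$. They need only be below $5$--$10\%$.

\subsection{Reheating through $\lambda_5$}
After inflation $S$ settles at the origin. The canonical field $\chi=F_0\alpha$ oscillates with mass
\begin{equation}
m_\chi^2=2Ks_0^2/F_0^2,
\end{equation}
which gives $m_\chi\simeq1.7\times10^{13}$ GeV in case A. This is far below the masses of the other singlets. Since $\chi$ is CP odd, the singlet potential does not mix it with the radial modes.

The inflaton can decay through the operator that generates neutrino masses. As $2Q\alpha=4\chi/3f$, eq.~(\ref{l5}) contains
\begin{equation}
\frac{2i\lambda_5}{3f}\,\chi\,(\eta^\dagger\phi)^2+{\rm h.c.}
\end{equation}
The contraction of $(\eta^\dagger\phi)^2$ with its conjugate gives $2\cdot2^2+2\cdot2=12$, which includes the factors for identical particles. The massless four-body phase space is $m_\chi^4/(24576\pi^5)$. Adding the conjugate channel, we obtain
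\begin{equation}
\Gamma_\chi=2\cdot\frac{12}{2m_\chi}\left(\frac{2\lambda_5}{3f}\right)^2
\frac{m_\chi^4}{24576\pi^5}
=\frac{\lambda_5^2m_\chi^3}{4608\pi^5f^2}.
\end{equation}
The amplitude of $\chi$ is much smaller than $f$ when $H\simeq\Gamma_\chi$, so the expansion in $\chi$ is valid. With $g_\ast=116$, case A gives
\begin{equation}
T_R=\left(\frac{90}{\pi^2g_\ast}\right)^{1/4}\sqrt{\Gamma_\chi M_{\rm pl}}
\simeq10^5~{\rm GeV}\left(\frac{|\lambda_5|}{10^{-4}}\right).
\label{tr}
\end{equation}
The value $|\lambda_5|=10^{-4}$ corresponds to $\mu\simeq3\times10^{13}$ GeV. This temperature is high enough for thermal DM and for resonant leptogenesis at the TeV scale \cite{ks}.

For a matter-like reheating era, the standard relation is \cite{planck}
\begin{equation}
N_\ast\simeq67-\ln\frac{k_\ast}{a_0H_0}+\frac14\ln\frac{{\cal V}_\ast^2}{\rho_e}
+\frac1{12}\ln\frac{\rho_R}{g_\ast\rho_e}.
\end{equation}
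In case A we have ${\cal V}_\ast\simeq2.3\times10^{-10}$ and $\rho_e\simeq\frac32Ks_0^2u_e\simeq7\times10^{-11}$. Hence
\begin{equation}
N_\ast\simeq48+\frac13\ln\frac{T_R}{10^5~{\rm GeV}} .
\end{equation}
If this decay dominates and $|\lambda_5|=10^{-5}$--$10^{-3}$, case A predicts $n_s\simeq0.969$ and $r\simeq0.007$.

Further channels can only raise $T_R$. For example, a small CP violating soft term $\kappa_\phi({\rm Im}\,Y)\phi^\dagger\phi$ induces $g\chi\phi^\dagger\phi$ with $g=\kappa_\phi f/(4F_0)$. The width is then $g^2/(8\pi m_\chi)$. A coupling $g\simeq10^7$ GeV gives $T_R\simeq4\times10^8$ GeV, which corresponds to the second row of Table 1. We have not analyzed preheating. Instant reheating would give $N_\ast\simeq56$, so the three rows of case A span the resulting uncertainty.

\section{Summary}
We have given a renormalizable, minimally coupled completion of spiral inflation in the radiative seesaw model. A clockwork chain makes the phase of the $Z_2$ odd singlet rotate rapidly, and soft $B-L$ breaking ties its modulus to the slow end of the chain. One choice of soft terms reproduces the spiral that was postulated before. The CP invariant choice gives a plateau, which we solved in closed form. It yields $n_s\simeq1-3/(2N_\ast)$ and $r=0.006$--$0.018$ with all fields below $0.02M_{\rm pl}$.

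Hubble induced masses change the slope of the plateau by less than $10^{-3}$, and loops change it by a few percent. The CMB amplitude fixes the mass of $S$ at a few times $10^{15}$ GeV. The coupling that makes $S$ rotate generates $\lambda_5$, which in turn sets a minimal reheating temperature.

Some assumptions remain. The global symmetries must be broken only by the stated couplings, and we have not derived this from a theory of gravity. Two relations among the parameters must hold at the $5$--$10\%$ level. As in other models without supersymmetry, the smallness of the weak scale and of $f/M_{\rm pl}$ is not explained. Upcoming B-mode measurements can test all the examples given here.

\end{document}
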